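\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\it #1.}\hskip4mm}
\begin{document}

\title{Electron Counting at Finite Measurement Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the counting problem for a single channel conductor at any
measurement time, voltage, temperature and transmission. The generating
function, divided by its zero-point value, is an explicit convergent series.
The first term is the Levitov--Lesovik exponential times a product of Barnes
functions, and the corrections bring in the other branches of the same
exponent. The time dependence is governed by the sixth Painlev\'e equation,
and at zero temperature by the fifth. For any number of channels and
terminals we obtain the tau function of a Schlesinger system with elementary
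initial data.
\end{abstract}
\maketitle

\head{Introduction}
Every counting experiment lasts a finite time $t$, and its outcome depends on
how $t$ compares with the correlation time of the flux. The probabilities
$P_m$ of $m$ counts are collected in the function
\begin{equation}
\chi(\lambda)=\sum_m P_me^{i\lambda m}.
\end{equation}
In optics, the basic example has been solved for all $t$. Thermal light with a
Lorentzian line of half-width $\gamma$ and mean counting rate $J$
has~\cite{Bedard}
\begin{equation}\label{light}
\chi=\frac{e^{\gamma t}}
{\cosh\kappa t+\frac12(\gamma/\kappa+\kappa/\gamma)\sinh\kappa t},
\qquad \kappa^2=\gamma^2-2\gamma J(e^{i\lambda}-1).
\end{equation}

For electrons, the basic example is one channel of transmission $D$ between
reservoirs at temperature $T$ and voltage $V$. We put $e=\hbar=k_B=1$ and
introduce three parameters,
\begin{equation}\label{par}
\theta=\frac{V}{4\pi iT},\qquad
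\sin\pi\nu=\sqrt D\,\sin\frac\lambda2,\qquad
\cos2\pi\sigma=D\cosh\Big(\frac V{2T}+i\lambda\Big)+(1-D)\cosh\frac V{2T}.
\end{equation}
Levitov and Lesovik~\cite{LL} defined $\chi$ through the precession of a spin
coupled to the current. They showed that in equilibrium $\ln\chi$ is
proportional to $\nu^2$. At finite voltage they neglected the ends of the
counting interval and found
\begin{equation}\label{LLf}
\ln\chi\simeq-2\pi Tt\,(\sigma^2-\theta^2),
\end{equation}
which is the leading term at large $t$.

Here we remove that approximation. We derive the electronic counterpart of
Eq.~(\ref{light}), valid at all $t$, $V$, $T$ and $D$ (see
Eqs.~(\ref{main})--(\ref{w})), and a closed differential equation for it
(Eq.~(\ref{P6})). The differential description extends to any number of
terminals (Eqs.~(\ref{Sch}),(\ref{tau})).

\head{Motivation}
The obstacle at finite $t$ is that the matrix of occupations does not commute
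with the matrix that describes counting. Muzykantskii and Adamov~\cite{MA}
expressed this, at $T=0$, as a matrix Riemann--Hilbert problem. They solved it
for $Vt\gg1$ and found a correction to (\ref{LLf}) proportional to $\ln Vt$.
The same problem governs the Fermi edge singularity in a biased
junction~\cite{MdAB}. In that setting Braunecker~\cite{Br} included
temperature by a conformal map, and gave approximate solutions for $T\ll V$
and $T\gg V$. All three papers note that an exact solution is lacking.
Finite-time corrections have also been studied with wave packets and
numerically~\cite{Hassler}. To our knowledge, neither the full time dependence
nor the constant term in (\ref{LLf}) at general $V/T$ has been obtained.

More is known for one-component fermions. The number of particles in a segment
at $T=0$ is described by the fifth Painlev\'e equation~\cite{JMMS}, and so are
two merging singularities of a Toeplitz symbol~\cite{CK}. The $\sin/\sinh$
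kernel leads to the sixth equation~\cite{Ni}. Basor and Chen~\cite{BC}
analyzed that kernel by the Borodin--Okounkov identity, and we use their
method below. Barnes function amplitudes are known for a related family of
scalar determinants~\cite{recent}. For distributions with several steps,
Gutman, Gefen and Mirlin~\cite{GGM} wrote the long-time asymptotics as a sum
over branches of the logarithm. Finally, generic Painlev\'e VI tau functions
have series of the type that we shall obtain~\cite{GIL}, and their connection
constants are known~\cite{ILP}. The monodromy in our problem is not generic,
and we derive the series and its normalization directly.

Two observations connect the biased conductor with this body of work. First, in
the variable $z\propto e^{2\pi T\tau}$ the phase $e^{iV\tau}$ is a power of
$z$. The reservoirs then become two regular singular points, on the same
footing as the two ends of the counting interval. Second, multiplying the
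counting matrix by a common phase does not affect the voltage dependence. With
a suitable phase, only one linear combination of the two leads is counted, and
the problem becomes scalar.

\head{Measurement scheme}
We keep the model of Ref.~\cite{LL}: spinless free electrons with linear
dispersion and an energy-independent scattering matrix $S$. An incoming packet
is labeled by its lead and its arrival time $\tau$. The measuring spin
multiplies the two transmission amplitudes by $e^{\pm i\lambda/2}$, which
turns $S$ into $S_\lambda$. The average over the reservoirs
is~\cite{LLL,Klich}
\begin{equation}\label{det}
\chi=\det(1+nX),\qquad X=R-1,\qquad R=S_{-\lambda}^{-1}S_\lambda .
\end{equation}
Here $n$ is the diagonal matrix of Fermi functions with chemical potentials
$\mu=\frac12V\hat\sigma_z$, cut off at the band bottom $E=-E_F$. We need only
two properties of $R$:
\begin{equation}\label{R}
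R\in SU(2),\qquad R_{11}=1-D+De^{i\lambda}.
\end{equation}
They imply $R=e^{2\pi i\hat\nu}$, where $\hat\nu$ is Hermitian with
eigenvalues $\pm\nu$. We take $0<D\le1$, $0<\lambda<\pi$ and $V>0$; the other
signs follow by complex conjugation and by exchange of the leads. Then
$\cos2\pi\sigma$ is not real, and we fix the branches in (\ref{par}) by
$0<\nu<\frac12$ and $0<\operatorname{Re}\sigma<\frac12$.

The coupling $\lambda(\tau)$ equals $\lambda$ for $0<\tau<t$. Outside this
interval it goes to zero within a switching time $\delta$, staying in
$[0,\lambda]$. All operators may therefore be restricted to a bounded time
interval $I$. A function of energy, so restricted, is an integral of rank one
operators, and its trace norm obeys
\begin{equation}\label{tn}
\|f\|_1\le\frac{|I|}{2\pi}\int|f(E)|\,dE .
\end{equation}
In particular, (\ref{det}) is an ordinary Fredholm determinant.

Let us separate the dependence on the cutoffs. By (\ref{R}), at each moment
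$X^\dagger X=4D\sin^2(\lambda/2)$ and
$X^\dagger\hat\sigma_z-\hat\sigma_zX=-2iD\sin\lambda$, with the instantaneous
value of $\lambda$. Let $0\le n\le1$ be any occupation operator diagonal in
the lead index. Since $\hat\sigma_zn$ is Hermitian,
\[
-\operatorname{Im}\langle\hat\sigma_zX\psi,(1+nX)\psi\rangle
\ge\tfrac12\cot(\lambda/2)\,\|X\psi\|^2 .
\]
Hence $\|X\psi\|\le2\tan(\lambda/2)\|(1+nX)\psi\|$, and $1+nX$ is bounded
below. The bound is uniform along the path $sn$, $0\le s\le1$, so $1+nX$ is
invertible and
\begin{equation}\label{bound}
\|X(1+nX)^{-1}\|\le2\tan(\lambda/2).
\end{equation}
(The resulting absence of zeros of $\chi$ agrees with Ref.~\cite{AI}.)

Let $n_0$ and $\chi_0$ refer to $V=T=0$. Then
\begin{equation}\label{F}
F\equiv\chi/\chi_0=\det\big[1+X(1+n_0X)^{-1}(n-n_0)\big].
\end{equation}
Now let $E_F\to\infty$ and $\delta\to0$, in any order. The operator
$X(1+n_0X)^{-1}$ converges strongly by (\ref{bound}), and $n-n_0$ converges in
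trace norm by (\ref{tn}). Thus $F$ has a limit, given by (\ref{F}) on the
interval $(0,t)$ with constant $X$ and no band bottom. From now on $F$ denotes
this limit. The cutoffs remain only in the zero-point factor $\chi_0$, which
contains neither $V$ nor $T$. For $E_F^{-1}\ll\delta\ll t$ it is
$(t/\delta)^{-2\nu^2}$ with logarithmic accuracy~\cite{LL,LLL}.

We can now state the main result. Put $x=e^{-2\pi Tt}$. For all $t>0$ and
$T>0$,
\begin{equation}\label{main}
\boxed{\;F=\big[2\pi Tt\,(1-x)\big]^{2\nu^2}\,
C(\sigma)\;x^{\sigma^2-\theta^2}\,\Delta(x).\;}
\end{equation}
The constant is expressed through the Barnes function $G$. With
$g(z)=G(1+z)G(1-z)$,
\begin{equation}\label{C}
C(\sigma)=\frac{g(\sigma+\theta+\nu)\,g(\sigma+\theta-\nu)\,
g(\sigma-\theta+\nu)\,g(\sigma-\theta-\nu)}{g(2\sigma)\,g(2\theta)\,g(2\nu)} .
\end{equation}
The last factor is the absolutely convergent series
\begin{equation}\label{Delta}
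\Delta(x)=\sum_{m=0}^\infty\frac{(-1)^m}{m!^2}
\sum_{\substack{p_1,\dots,p_m\\ q_1,\dots,q_m}}
\Big(\det\frac1{p_i+q_j}\Big)^{2}
\prod_{i=1}^m w_{p_i}(-\nu)\,w_{q_i}(\nu)\,x^{p_i+q_i},
\end{equation}
in which each $p_i$ and $q_i$ runs over the numbers $k+\frac12\pm\sigma$,
$k=0,1,\dots$, and
\begin{equation}\label{w}
w_p(\nu)=\frac{\cos2\pi(p+\nu)+\cos2\pi\theta}{2\pi\sin2\pi p}
\left[\frac{\Gamma(\frac12+p+\nu+\theta)\,\Gamma(\frac12+p+\nu-\theta)}
{\Gamma(\frac12+p+\sigma)\,\Gamma(\frac12+p-\sigma)}\right]^2 .
\end{equation}

The same function obeys a closed equation. Let $F_{\rm eq}$ be the value of
$F$ at $V=0$, and define
\begin{equation}\label{phi}
\Phi=F/F_{\rm eq},\qquad\varphi=\ln\Phi,\qquad
\beta=-\Big(\frac{\sinh\pi Tt}{\pi T}\Big)^2\ddot\varphi ,
\end{equation}
where a dot means $d/dt$. Then, for all $T\ge0$,
\begin{equation}\label{P6}
\dot\beta^2=4\beta\,(\dot\varphi-\pi T\beta\coth\pi Tt)^2
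+\beta\,(4\nu^2-\beta)(V^2+4\pi^2T^2\beta).
\end{equation}
We prove (\ref{P6}) first, and then (\ref{main}).

\head{Dynamics in the measurement time}
In this section the number of channels $N$ is arbitrary. Let $\mu$ be any
diagonal matrix, and let $R=e^{2\pi i\hat\nu}$ with $\hat\nu$ Hermitian and
$\|\hat\nu\|<\frac12$. This covers a conductor with a separate voltage and
counting field at each terminal. We define $F$ by (\ref{F}), and $\Phi$ as its
ratio to the value at $\mu=0$. At $\mu=0$ the operator $1+nX$ is invertible:
it is normal, with spectrum on the chords joining $1$ to the eigenvalues of
$R$.

In the time representation
\[
n(\tau,\tau')=\frac{iT\,e^{-i\mu(\tau-\tau')}}{2\sinh\pi T(\tau-\tau'+i0)} .
\]
After the interval is rescaled to unit length, the kernel of $n-n_0$ is
analytic in $\tau$, $\tau'$, $Tt$ and $\mu t$. Therefore $\Phi$ is real
analytic in $t$ and $T$, including $t=0$ and $T=0$. It equals $1$ at $t=0$, so
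its zeros in $t$ are isolated, and we work away from them.

The substitution $z=e^{2\pi T(\tau-t)}$ maps $(0,t)$ onto $(x,1)$. The
corresponding unitary transformation gives
\[
n=z^{\Theta}\,\mathcal C_+\,z^{-\Theta},\qquad \Theta=\frac{\mu}{2\pi iT},
\qquad \mathcal Cf(z)=\frac1{2\pi i}\int_x^1\frac{f(z')\,dz'}{z'-z},
\]
where $\pm$ denotes boundary values from above and below. Thus $1+nX$ is
similar to $1+\mathcal C_+\tilde X$, with $\tilde X=z^{-\Theta}Xz^\Theta$. We
pass to a Fuchsian system in the way familiar for integrable
kernels~\cite{JMMS,BD}. Solve $(1+\mathcal C_+\tilde X)Y_+=1$ in $L^2(x,1)$,
and put
\[
Y=1-\mathcal C(\tilde XY_+),\qquad\Psi=z^\Theta Y .
\]
Then $Y(\infty)=1$, and $\Psi$ has the constant jump $\Psi_-=R\Psi_+$ on
$(x,1)$. Conversely, a function with this jump, with $Y-1$ in the Hardy class
$H^2$ of both half-planes, solves the integral equation and so equals $Y$.

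Consider $U_x=(z-x)^{-\hat\nu}\Psi$ near $z=x$ and $U_1=(z-1)^{\hat\nu}\Psi$
near $z=1$, with the powers cut along the interval. They have no jump. Since
$\|\hat\nu\|<\frac12$, both factors in each product attain their boundary
values locally in $L^2$, and the product does so in $L^1$. By Morera's theorem
$U_x$ and $U_1$ are holomorphic. It follows that
$[(z-1)/(z-x)]^{\tr\hat\nu}\det Y$ is entire, and hence equals $1$. So $Y$,
$U_x$ and $U_1$ are invertible, and Liouville's theorem gives
\begin{equation}\label{Fuchs}
A(z)\equiv\Psi^{-1}\partial_z\Psi=\frac{A_0}z+\frac{A_x}{z-x}+\frac{A_1}{z-1},
\qquad\Psi^{-1}\partial_x\Psi=-\frac{A_x}{z-x}.
\end{equation}
The residues $A_0$, $A_x$, $A_1$ are conjugate to $\Theta$, $\hat\nu$,
$-\hat\nu$, and their sum is $\Theta$. Compatibility of the two equations is
the Schlesinger system
\begin{equation}\label{Sch}
\frac{dA_0}{dx}=\frac{[A_0,A_x]}x,\qquad
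\frac{dA_1}{dx}=\frac{[A_1,A_x]}{x-1},\qquad A_x=\Theta-A_0-A_1 .
\end{equation}
To find the initial data, set $z=x+(1-x)\xi$. The integral equation on
$0<\xi<1$ is analytic in $x$ at $x=1$, where its solution is
$Y=[\xi/(\xi-1)]^{\hat\nu}$. The residues are therefore analytic at $x=1$,
with
\begin{equation}\label{init}
A_0=\Theta,\qquad A_x=-A_1=\hat\nu\qquad(x=1).
\end{equation}

Next we relate $\Phi$ to the residues. Replace $z^{\pm\Theta}$ in $n$ by
$(z-c)^{\pm\Theta}$. Since $\mathcal C_+$ is invariant under affine maps, this
changes $\Phi(x)$ into $\Phi\big((x-c)/(1-c)\big)$. On the other hand, the
derivative of the kernel at $c=0$ has finite rank:
\[
\partial_cn(z,z')=-z^\Theta\,\frac{\Theta}{2\pi i\,zz'}\,z'^{-\Theta}.
\]
Using $\partial_c\ln\Phi=\operatorname{Tr}[X(1+nX)^{-1}\partial_cn]$, we get
\[
(x-1)\frac{d\varphi}{dx}=-\tr\big[\Theta\,\mathcal C(\tilde Xu)(0)\big],
\qquad(1+\mathcal C_+\tilde X)u=\frac1z .
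\]
The solution is $u=Y_+Y(0)^{-1}/z$. Indeed, $[Y(z)Y(0)^{-1}-1]/z$ is regular
at $0$, vanishes at infinity, and has the jump $-\tilde Xu$, so it equals
$-\mathcal C(\tilde Xu)$. Evaluating it at $z=0$, we find
\begin{equation}\label{key}
(x-1)\frac{d\varphi}{dx}=\tr\big[\Theta\,Y'(0)Y(0)^{-1}\big].
\end{equation}

Since $A=Y^{-1}\Theta Y/z+Y^{-1}Y'$, the right side of (\ref{key}) is the
residue of $\frac12\tr A^2$ at $z=0$, namely $-\tr A_0A_x/x-\tr A_0A_1$.
Introduce
\[
B=A_x+A_1,\qquad\alpha=\tr A_0A_x,\qquad\beta=\tfrac12\tr B^2,\qquad
\Omega=\tr A_0[A_x,A_1].
\]
From $\tr(A_0+B)^2=\tr\Theta^2=\tr A_0^2$ we have $\tr A_0B=-\beta$, and so
\begin{equation}\label{tau}
\frac{d\varphi}{dx}=\frac\alpha x+\frac\beta{x-1}
=\frac{\tr A_0A_x}{x}+\frac{\tr A_xA_1+\tr\hat\nu^2}{x-1}.
\end{equation}
In other words, $(1-x)^{-\tr\hat\nu^2}\Phi$ is the Jimbo--Miwa--Ueno tau
function~\cite{JMU} of the system (\ref{Sch}),(\ref{init}).

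In the variable $L=2\pi Tt=-\ln x$, Eqs.~(\ref{Sch}) give $d\beta/dL=\Omega$
and $d\alpha/dL=\Omega/(e^L-1)$. Hence
\begin{equation}\label{second}
\frac{d\varphi}{dL}=-\alpha+\frac\beta{e^L-1},\qquad
\frac{d^2\varphi}{dL^2}=-\frac{\beta}{4\sinh^2(L/2)},
\end{equation}
and the present $\beta$ coincides with that of (\ref{phi}).

For a single channel the residues are traceless $2\times2$ matrices. Expanding
them in Pauli matrices shows that $\Omega^2$ is $-2$ times the Gram
determinant of $A_0,A_x,B$ with respect to the trace:
\[
\Omega^2=-2\det\begin{pmatrix}2\theta^2&\alpha&-\beta\\
\alpha&2\nu^2&\beta\\-\beta&\beta&2\beta\end{pmatrix}
=4\beta\Big(\alpha+\frac\beta2\Big)^2+\beta(4\nu^2-\beta)(\beta-4\theta^2).
\]
Eliminating $\alpha$ by (\ref{second}) gives (\ref{P6}) for $T>0$, and
analyticity extends it to $T=0$. It is the sigma form of the sixth Painlev\'e
equation~\cite{JMU}, with exponents $(\theta,\nu,\nu,\theta)$, written in
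physical variables.

The derivation of (\ref{Sch})--(\ref{tau}) did not require $\mu$ to be real.
For this reason it also covers unequal temperatures $T_j=T/m_j$ with integer
$m_j$. The kernel $n(\tau,\tau')$ at temperature $T_j$ is the arithmetic mean
of $m_j$ kernels at temperature $T$, with chemical potentials
$\mu_j+i\pi T_j(2r+1-m_j)$, $r=0,\dots,m_j-1$. Let $\mathcal J$ be the
isometry that sends channel $j$ to the symmetric combination of its $m_j$
copies. By cyclicity of the determinant (\ref{F}), $F$ is that of a problem
with $\sum_jm_j$ channels at the common temperature $T$, with $\hat\nu$
replaced by $\mathcal J\hat\nu\mathcal J^\dagger$.

\head{Single channel: reduction to one mode}
We turn to Eq.~(\ref{main}). Let
\begin{equation}\label{K}
K_{pq}=\frac{[w_p(-\nu)x^p]^{1/2}\,[w_q(\nu)x^q]^{1/2}}{p+q},
\end{equation}
with any choice of the square roots. By the Cauchy--Binet formula,
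$\Delta=\det(1-KK^{\mathsf T})$. The weights (\ref{w}) grow at most as a power
of $k$, so $K$ is a Hilbert--Schmidt matrix for every $x<1$. The sum of the
absolute values of the terms in (\ref{Delta}) is $\det(1+KK^\dagger)<\infty$.
Our choice of branches keeps (\ref{C})--(\ref{w}) away from all poles. Both
sides of (\ref{main}) are thus real analytic for $0<\lambda<\pi$, $V>0$. It
suffices to prove the equality for small $\lambda$ and $V/T$, when $\theta$,
$\nu$ and $\sigma$ are all small.

Replace $R$ by $R'=e^{2\pi i\nu}R$. The new solution of the jump problem is
$[(z-x)/(z-1)]^\nu Y$. Indeed, this function has the required jump, and it
lies in the Hardy class because its endpoint exponents are $0$ and $\pm2\nu$.
Since $\tr\Theta=0$, the right side of (\ref{key}) is unchanged. Therefore $R$
and $R'$ give the same $\Phi$.

The eigenvalues of $R'$ are $1$ and $e^{4\pi i\nu}$, so $X'=R'-1$ has rank
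one. The determinant then reduces to the one channel spanned by the range of
$X'$. To write it, put $y=E/2\pi T$ and
$\hat f(s)=\int f(y)e^{-iys}dy/2\pi$, and let $W(f)$ be the operator with
kernel $\hat f(s-s')$ on $(0,L)$. Then
\begin{equation}\label{scalar}
\Phi=\det\big[W(a_0)^{-1}W(a)\big],
\end{equation}
where $a=1+\tr n(E)X'$ and $a_0$ is its value at $V=0$. Because $X'$ has rank
one, $a$ is also the $2\times2$ determinant of
\[
1+n(E)X'=(e^{2\pi y}+e^{\mu/T})^{-1}(e^{2\pi y}+e^{\mu/T}R').
\]
By (\ref{par}) and (\ref{R}), the eigenvalues of $e^{\mu/T}R$ are
$e^{\pm2\pi i\sigma}$. Hence
\begin{equation}\label{symbol}
a(y)=\prod_\pm\frac{e^{2\pi y}+e^{2\pi i(\nu\pm\sigma)}}
{e^{2\pi y}+e^{\pm2\pi i\theta}},
\end{equation}
and $a_0$ is the special case $\theta=0$, $\sigma=\nu$. Below, the subscript
$0$ always refers to this case. The reflection formula for $\Gamma$ gives the
Wiener--Hopf factorization $a=e^{2\pi i\nu}a_+a_-$, where
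\[
a_+=\prod_\pm\frac{\Gamma(\frac12-iy\pm\theta)}{\Gamma(\frac12-iy-\nu\pm\sigma)},
\qquad
a_-=\prod_\pm\frac{\Gamma(\frac12+iy\pm\theta)}{\Gamma(\frac12+iy+\nu\pm\sigma)} .
\]

We use the continuous Borodin--Okounkov identity~\cite{BO,BC}. Suppose that
$\ln f$ is a Schwartz function. Write $f=f_+f_-$, where $f_\pm$ are analytic
and free of zeros in the upper and lower half-plane and tend to $1$ at
infinity. Then
\begin{equation}\label{BO}
\det W(f)=\exp\Big[L\,\widehat{\ln f}(0)
+\int_0^\infty s\,\widehat{\ln f}(s)\,\widehat{\ln f}(-s)\,ds\Big]
\det(1-H_1H_2),
\end{equation}
where $H_1$ and $H_2$ act on $(0,\infty)$ with kernels
$\widehat{(f_-/f_+)}(L+s+s')$ and $\widehat{(f_+/f_-)}(-L-s-s')$.

Our symbols tend to $e^{4\pi i\nu}$ as $y\to-\infty$, so they need a
regulator. We apply (\ref{BO}) to $f=a(y)/a_0(y/\Lambda)$ and to
$f_0=a_0(y)/a_0(y/\Lambda)$. As $\Lambda\to\infty$, the operator $W(f_0)$
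stays close to $1$ in norm and converges strongly to $W(a_0)/a_0(0)$. By
(\ref{tn}), $W(f-f_0)$ converges in trace norm to $W(a-a_0)/a_0(0)$. Therefore
$\det W(f)/\det W(f_0)\to\Phi$. It remains to find the limits of the three
factors in (\ref{BO}).

For the first two we need $\ell=\widehat{\ln a}$. The derivative of
$\ln(e^{2\pi y}+e^{2\pi ic})$ in $c$ is $2\pi i$ times a shifted Fermi
function, and its transform is $-e^{cs}/[2\sinh(s/2)]$. Integrating over $c$,
we find for $s\ne0$
\[
\ell(s)=\frac{\cosh\theta s-e^{\nu s}\cosh\sigma s}{s\sinh(s/2)},\qquad
\widehat{\ln f}(s)=\ell(s)-\Lambda\ell_0(\Lambda s).
\]
The difference $\ell-\ell_0$ is bounded and equals $\theta^2+\nu^2-\sigma^2$
at $s=0$. The first factor therefore contributes
$x^{\sigma^2-\theta^2-\nu^2}$ to the ratio.

In the second factor the terms quadratic in $\ell_0(\Lambda s)$ cancel. The
cross terms are $O(1/\Lambda)$, because $s\ell_0(\pm s)$ is integrable. What
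remains in the exponent is
\begin{equation}\label{lnC}
\int_0^\infty\frac{\cosh^2\theta s+\cosh^2\nu s+\cosh^2\sigma s
-2\cosh\theta s\,\cosh\nu s\,\cosh\sigma s-1}{s\sinh^2(s/2)}\,ds .
\end{equation}
The numerator is the sum of $\frac12(\cosh zs-1)$ over
$z=2\sigma,2\theta,2\nu$, minus the same sum over the four values
$z=\sigma\pm\theta\pm\nu$. We use
\[
\frac1{\sinh^2(s/2)}=4\sum_{k\ge1}ke^{-ks},\qquad
\int_0^\infty\frac{\cosh zs-1}s\,e^{-ks}ds=-\frac12\ln\Big(1-\frac{z^2}{k^2}\Big),
\]
and the product
$g(z)=e^{-(1+\gamma_E)z^2}\prod_{k\ge1}(1-z^2/k^2)^ke^{z^2/k}$, where
$\gamma_E$ is Euler's constant. The sum of $z^2$ is the same for the two sets
of values, so the exponential factors cancel. Thus (\ref{lnC}) equals
$\ln C(\sigma)$.

In the third factor, $f_-/f_+$ is a constant multiple of $b(y)/b_0(y/\Lambda)$,
where $b=a_-/a_+$. Constants cancel in the product $H_1H_2$. By Stirling's
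formula, the second derivatives of $b(y)/b_0(y/\Lambda)$ and of its reciprocal
are $O\big((1+|y|)^{4\nu-2}\big)$ in the strip
$|\operatorname{Im}y|\le\frac14$, uniformly in $\Lambda\ge1$. Integrating by
parts twice and shifting the contour, we bound their transforms by
${\rm const}\cdot s^{-2}e^{-|s|/4}$. By dominated convergence, $H_1$ and $H_2$
may be replaced by their Hilbert--Schmidt limits, which are built from $b$ and
$1/b$.

To compute these limits, write, with $\zeta=iy$,
\[
b=a_-^2\,\frac{\cos2\pi\zeta+\cos2\pi\theta}{\cos2\pi(\zeta+\nu)+\cos2\pi\sigma}.
\]
For $\operatorname{Re}\zeta\ge0$ the first factor is analytic with power
behavior at infinity. The second is periodic, with simple poles at
$\zeta=p-\nu$, where $p=k+\frac12\pm\sigma$. For $s>0$ we move the contour to
the right and collect the residues. Also, $1/b(-y)$ is $b(y)$ with
$\nu\to-\nu$. The result is
\[
\hat b(s)=\sum_pw_p(-\nu)e^{-(p-\nu)s},\qquad
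\widehat{(1/b)}(-s)=\sum_qw_q(\nu)e^{-(q+\nu)s}.
\]
So $H_1$ and $H_2$ are sums of rank one operators, and the overlaps of the
exponentials on $(0,\infty)$ are $1/(p+q)$. This gives
$\det(1-H_1H_2)=\det(1-KK^{\mathsf T})=\Delta(x)$.

For the symbol $a_0$ the series can be summed. Define
\[
\omega_k(r)=-\frac{\sin\pi r}\pi\Big[\frac{\Gamma(k+1+r)}{k!}\Big]^2 .
\]
Consider the series (\ref{Delta}) with one ladder of indices $k$ on the left
and one ladder $l$ on the right, with weights $\omega_k(-r)$ and $\omega_l(r)$,
and with $p+q=k+l+1$. Call its sum $\Delta^{(r)}$. In terms of rising
factorials,
\[
-\frac{\omega_k(-r)\,\omega_l(r)}{(k+l+1)^2}
=\Big[\frac{(-1)^k\,r\,(1-r)_k(1+r)_l}{(k+l+1)\,k!\,l!}\Big]^2 .
\]
The bracket is the Schur function $s_{(l|k)}(1^r)$ of a hook. Giambelli's
formula and the Cauchy identity~\cite{Mac} turn the series into a sum over
partitions $\rho$ and evaluate it:
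\begin{equation}\label{Cauchy}
\Delta^{(r)}=\sum_\rho s_\rho(1^r)^2x^{|\rho|}=(1-x)^{-r^2}.
\end{equation}
At $\theta=0$, $\sigma=\nu$, the only nonzero weights (\ref{w}) are
$w_{k+1/2-\nu}(-\nu)=\omega_k(-2\nu)$ and $w_{l+1/2+\nu}(\nu)=\omega_l(2\nu)$.
Hence $\Delta_0=(1-x)^{-4\nu^2}$. Collecting the three factors,
\begin{equation}\label{Phi}
\Phi=C(\sigma)\,x^{\sigma^2-\theta^2-\nu^2}(1-x)^{4\nu^2}\Delta(x).
\end{equation}

The equilibrium factor is known~\cite{LLL,Br}:
\begin{equation}\label{Feq}
F_{\rm eq}=\Big(\frac{\pi Tt}{\sinh\pi Tt}\Big)^{\tr\hat\nu^2}.
\end{equation}
It also follows from the calculation just made. At $\mu=0$ the eigenvectors of
$R$ decouple, and an eigenvalue $e^{2\pi ir}$ gives the symbol $a_0$ with
$2\nu=r$. Compare it with $a_0(y/\kappa)$, which describes the temperature
$\kappa T$. The three factors are $x^{(1-\kappa)r^2/2}$, then $\kappa^{-r^2}$
(a Frullani integral), and $[(1-x^\kappa)/(1-x)]^{r^2}$. Letting $\kappa\to0$
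and continuing analytically in $r$ gives (\ref{Feq}). For a single channel
$\tr\hat\nu^2=2\nu^2$, and the product of (\ref{Phi}) and (\ref{Feq}) is
(\ref{main}). This completes the proof.

\head{Single channel: results}
The simplest case is an open channel, $D=1$. Then $\sigma=\theta+\nu$ and
$C=1$. The weights are the same as in equilibrium, so $\Delta=(1-x)^{-4\nu^2}$.
Equation (\ref{main}) becomes $F=F_{\rm eq}\,e^{i\lambda Vt/2\pi}$. The voltage
only shifts the gaussian distribution of Ref.~\cite{LL}.

Now let $D<1$, and consider short times. From (\ref{Sch}) and (\ref{init}),
$B=L[\Theta,\hat\nu]+O(L^2)$. Then (\ref{second}) gives
\begin{equation}\label{short}
\varphi=i\hat\nu_{11}Vt-\tfrac12(\nu^2-\hat\nu_{11}^2)V^2t^2+O(t^3),\qquad
\hat\nu_{11}=\frac{\nu D\sin\lambda}{\sin2\pi\nu}.
\end{equation}
These two terms select a unique analytic solution of (\ref{P6}). Indeed, if
$\beta=\sum_{m\ge2}\beta_mt^m$, then $\beta_2\ne0$, and for $m\ge3$ the order
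$t^m$ of the equation expresses $4(m-1)\beta_2\beta_m$ through lower
coefficients. At $T=0$, in terms of $h=t\,d\ln F/dt$, Eq.~(\ref{P6}) becomes
the sigma form of the fifth Painlev\'e equation:
\begin{equation}\label{P5}
(t\ddot h)^2=(h-t\dot h)\big[4\dot h^2+V^2(4\nu^2-h+t\dot h)\big].
\end{equation}
Together with (\ref{short}), it determines the whole crossover from zero-point
noise to shot noise.

As a check, expand (\ref{P6}) to lowest order in $\lambda$. The solution is
$\beta=\lambda^2D(1-D)(1-\cos Vt)/2\pi^2$. The second time derivative of the
excess variance of the charge is then $D(1-D)T^2(1-\cos Vt)/\sinh^2\pi Tt$, as
Wick's theorem requires.

At long times Eq.~(\ref{main}) reproduces (\ref{LLf}) and supplies its
prefactor and all corrections. The first terms of (\ref{Delta}) are
\begin{equation}\label{long}
\Delta=1+\sum_\pm\left[\frac{C(\sigma\pm1)}{C(\sigma)}\,x^{1\pm2\sigma}
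+\frac{[(\sigma\pm\nu)^2-\theta^2]^2}{4\sigma^2}\,x\right]
+O\big(x^{2-2\operatorname{Re}\sigma}\big),
\end{equation}
where we used $g(z+1)/g(z)=\Gamma(1+z)/\Gamma(-z)$. Since
$x^{\sigma^2}x^{1\pm2\sigma}=x^{(\sigma\pm1)^2}$, the oscillating terms are the
Levitov--Lesovik exponential taken on the neighboring branches of $\sigma$.
More generally, every term of $x^{\sigma^2}\Delta$ is a multiple of
$x^{(\sigma+j)^2+k}$, with integers $j$ and $k\ge0$. The slowest correction
decays at the rate $2\pi T(1-2\operatorname{Re}\sigma)$ and oscillates at the
frequency $4\pi T|\operatorname{Im}\sigma|$, which approaches $V$ when
$V\gg T$.

Finally, we take the shot noise limit. Define $\eta$ by
$e^{2\pi i\eta}=1-D+De^{i\lambda}$, with $0<\operatorname{Re}\eta<\frac12$. We
show that, as $Vt\to\infty$ at any fixed $Tt\ge0$,
\begin{equation}\label{binom}
F=\frac{g(\nu+\eta)\,g(\nu-\eta)}{g(2\nu)}\,(Vt)^{2\nu^2}
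\Big(\frac{V\sinh\pi Tt}{\pi T}\Big)^{-2\eta^2}
\big(1-D+De^{i\lambda}\big)^{Vt/2\pi}\,\big[1+o(1)\big].
\end{equation}
The last power is the binomial law~\cite{LL}. The two preceding powers agree
with the logarithmic corrections of Refs.~\cite{MA,Br}, and (\ref{main}) fixes
the constant in front.

First let $Tt>0$, so that $x$ is fixed and $M=V/2\pi T\to\infty$. Then
$2\theta=-iM$ and $\sigma=\theta+\eta+O(e^{-V/T})$. Far along the imaginary
direction $(\ln g)''(z)=\ln(-z^2)+o(1)$. The four factors of (\ref{C}) with
large arguments therefore combine to $M^{2\nu^2-2\eta^2}[1+o(1)]$, and the
other three give the constant in (\ref{binom}). For
$p=k+\frac12+\epsilon\sigma$, $\epsilon=\pm1$, Stirling's formula gives
\[
M^{-2(\pm\nu-\epsilon\eta)}\,w_p(\pm\nu)\to\omega_k(\pm\nu+\epsilon\eta),
\]
and the left side is bounded by a fixed power of $k+1$ times a constant,
uniformly for large $M$. In the matrix (\ref{K}), the blocks in which $p$ and
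$q$ have equal $\epsilon$ have $|p+q|\gtrsim M$. Their Hilbert--Schmidt norms
are $O(M^{2\operatorname{Re}\eta-1})$ and tend to zero. In the other two blocks
the powers of $M$ cancel, and the limits are of the type (\ref{Cauchy}) with
$r=\nu\pm\eta$. Thus $\Delta\to(1-x)^{-2\nu^2-2\eta^2}$. Substitution in
(\ref{main}) gives (\ref{binom}).

To reach $T=0$, integrate $d\ln F=\operatorname{Tr}[X(1+nX)^{-1}dn]$ along the
straight line between the occupations at temperatures $0$ and $T$. By
(\ref{tn}) and (\ref{bound}),
\[
\big|\ln F(T)-\ln F(0)\big|\le\frac{4\ln2}\pi\,Tt\,\tan\frac\lambda2 ,
\]
uniformly in $V$. Letting $Vt\to\infty$ and then $Tt\to0$ proves (\ref{binom})
at zero temperature as well.

Since only the properties (\ref{R}) were used, the same formulas give the
overlap determinant of the non-equilibrium Fermi edge problem~\cite{MdAB,Br}
for any $SU(2)$ scattering matrix with $\operatorname{Im}R_{11}\ne0$.

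In conclusion, the counting statistics of a biased single channel conductor can
be found without a long-time approximation. The details of switching enter only
through the zero-point factor. The dependence on voltage and temperature is
given at every measurement time by the series (\ref{main}), or equivalently by
the Painlev\'e equation (\ref{P6}) with the initial data (\ref{short}). With
more terminals, or with commensurate unequal temperatures, we do not have an
explicit series, but the problem reduces to the ordinary differential equations
(\ref{Sch}). All the results assume free electrons and energy-independent
scattering.

\begin{thebibliography}{99}
\bibitem{Bedard} G. B\'edard, Phys. Rev. {\bf 151}, 1038 (1966).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, {\it Quantum Measurement in
Electric Circuit}, arXiv:cond-mat/9401004; JETP Lett. {\bf 58}, 230 (1993).
\bibitem{MA} B. A. Muzykantskii and Y. Adamov, Phys. Rev. B {\bf 68}, 155304
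(2003).
\bibitem{MdAB} B. Muzykantskii, N. d'Ambrumenil and B. Braunecker, Phys. Rev.
Lett. {\bf 91}, 266602 (2003).
\bibitem{Br} B. Braunecker, Phys. Rev. B {\bf 73}, 075122 (2006).
\bibitem{Hassler} F. Hassler {\it et al.}, Phys. Rev. B {\bf 78}, 165330
(2008); K. Sch\"onhammer, Phys. Rev. B {\bf 75}, 205329 (2007); J. Phys.:
Condens. Matter {\bf 21}, 495306 (2009).
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, Physica D {\bf 1}, 80
(1980); A. G. Abanov, D. A. Ivanov and Y. Qian, J. Phys. A {\bf 44}, 485001
(2011).
\bibitem{CK} T. Claeys and I. Krasovsky, Duke Math. J. {\bf 164}, 2897 (2015).
\bibitem{Ni} S. M. Nishigaki, Phys. Rev. E {\bf 59}, 2853 (1999).
\bibitem{BC} E. L. Basor and Y. Chen, {\it A Note on Wiener--Hopf Determinants
and the Borodin--Okounkov Identity}, arXiv:math/0202062.
\bibitem{recent} {\it Total action integral, Landen isogeny and the Widom
corner for a family of elliptic Painlev\'e VI solutions}, arXiv:2612.35359,
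and references therein.
\bibitem{GGM} D. B. Gutman, Y. Gefen and A. D. Mirlin, J. Phys. A {\bf 44},
165003 (2011); I. V. Protopopov, D. B. Gutman and A. D. Mirlin,
arXiv:1203.6418.
\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, JHEP {\bf 10} (2012) 038;
P. Gavrylenko and O. Lisovyy, Commun. Math. Phys. {\bf 363}, 1 (2018).
\bibitem{ILP} A. R. Its, O. Lisovyy and A. Prokhorov, Duke Math. J. {\bf 167},
1347 (2018).
\bibitem{LLL} L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys.
{\bf 37}, 4845 (1996).
\bibitem{Klich} I. Klich, arXiv:cond-mat/0209642.
\bibitem{AI} A. G. Abanov and D. A. Ivanov, Phys. Rev. B {\bf 79}, 205315
(2009).
\bibitem{BD} A. Borodin and P. Deift, Commun. Pure Appl. Math. {\bf 55}, 1160
(2002).
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Physica D {\bf 2}, 306 (1981);
M. Jimbo and T. Miwa, Physica D {\bf 2}, 407 (1981).
\bibitem{BO} J. S. Geronimo and K. M. Case, J. Math. Phys. {\bf 20}, 299
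(1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory {\bf 37}, 386
(2000).
\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Secs. I.3 and I.4 (Oxford University Press, 1995).
\end{thebibliography}
\end{document}
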